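# Cut-and-paste invariance of foliated higher signatures by a local mass term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leichtnam and Piazza proved that the Baum–Connes higher signatures of a foliated bundle are cut-and-paste invariant if the assembly map is rationally injective and the cutting hypersurface has a spectral gap in the middle degree. We give a short proof that uses only closed foliated bundles. The main point is that the de Rham operator of the hypersurface becomes invertible after adding $\pm\varepsilon$, with a sign that depends only on the degree of the form. The proof needs a weaker gap condition and no spin structure. It also gives equality of the signature index classes integrally.

## 1. Introduction

### The theorem

Let a finitely generated group $\Gamma$ act smoothly on a closed connected manifold $T$, and put $A=C(T)\rtimes_r\Gamma$. A *foliated bundle* is a $\Gamma$-equivariant fibre bundle $X\to T$ such that $\Gamma$ acts freely, properly and cocompactly on $X$. We assume that the fibres $X_\theta$ are $\Gamma$-invariantly oriented. All forms, metrics and operators are taken along the fibres, and all metrics and operators are $\Gamma$-invariant. We call $X$ *closed* if it has no boundary.

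If $X$ is closed with even-dimensional fibres, its fibrewise signature operator has an index $\operatorname{Sgn}(X)\in K_0(A)$. Put
$$\bar X=X/\Gamma,\qquad T_\Gamma=(E\Gamma\times T)/\Gamma,\qquad \tau=(E\Gamma\times TT)/\Gamma .$$
Let $r:\bar X\to T_\Gamma$ be the classifying map, and let $\mu:K_{0,\tau}(T_\Gamma)\to K_0(A)$ be the Baum–Connes assembly map.

Let $M,N$ be foliated bundles with boundary, with fibres of dimension $2m$, and put $F=\partial M$. Let $\phi,\psi:F\to\partial N$ be equivariant diffeomorphisms over $T$ that preserve the fibre orientations. Set
$$X_\phi=M\cup_\phi N^-,\qquad X_\psi=M\cup_\psi N^- .$$

Leichtnam and Piazza make the following assumption [LP, Assumption 6.2].

> **(Gap)** There is $\lambda>0$ such that, for every $\theta\in T$, the Laplacian on $L^2$ forms of degree $m-1$ on $F_\theta$ has spectrum in $[\lambda,\infty)$.

We need only a uniform closed range condition. Let $b_\theta$ be the $L^2$-closure of $d:\Omega_c^{m-1}(F_\theta)\to\Omega_c^m(F_\theta)$.

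> **(CR)** There is $\kappa>0$ such that $\|b_\theta u\|\ge\kappa\operatorname{dist}(u,\ker b_\theta)$ for all $\theta\in T$ and all $u\in\operatorname{dom}b_\theta$.

(Gap) implies (CR), by Lemma 2 below. The converse is false: if $\Gamma$ is trivial and $T$ is a point, then (CR) always holds, while (Gap) says that $H^{m-1}(F;\mathbb R)=0$.

**Theorem.** *Assume* (CR).

**(a)** *$\operatorname{Sgn}(X_\phi)=\operatorname{Sgn}(X_\psi)$ in $K_0(A)$.*

**(b)** *Suppose that $T$ is $\Gamma$-invariantly oriented, as in* [LP, §7], *and that $\mu\otimes\mathbb Q$ is injective. Then for every $c\in H^*(T_\Gamma;\mathbb Q)$,*
$$\int_{\bar X_\phi}L(T\bar X_\phi)\cup r_\phi^*c=\int_{\bar X_\psi}L(T\bar X_\psi)\cup r_\psi^*c .$$

### Previous results

Under (Gap), Leichtnam and Piazza proved (a) in $K_0(A)\otimes\mathbb Q$ [LP, Proposition 6.3]. They deduced (b) when the vertical tangent bundles have invariant spin structures [LP, Theorem 7.4]. Theirs is the only proof for foliated bundles that I know.

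That proof constructs noncommutative spectral sections and proves cobordism invariance. It defines Atiyah–Patodi–Singer and $b$-calculus index classes, and establishes relative index, gluing and variational formulas for them. The defect is then expressed as a noncommutative spectral flow, which is shown to be torsion by means of symmetric spectral sections.

More is known for Galois coverings, that is, when $T$ is a point.

- The middle-degree condition goes back to Lott [Lo]. Leichtnam, Lott and Piazza [LLP] proved (b) under (CR) for hyperbolic and virtually nilpotent groups, using conic, boundary and $b$-index classes.
- Leichtnam and Lück [LL] proved invariance of the symmetric signature under (CR), and deduced (b). They glue algebraic Poincaré pairs, extending an idea of Weinberger, and then use the identification of the symmetric signature with the analytic index.
- The spectral flow proof is in [LP03]. Wahl [Wa] defines signature classes on manifolds with cylindrical ends by symmetric trivializing operators. Piazza and Posthuma [PP] adapt this to proper actions of Lie groups. See [LP, §4.6] for further references, including work of Hilsum.

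### What is new

The proof has two steps. Let $W$ be the mapping torus of $\psi^{-1}\phi$.

1. A path of $2\times2$ unitary matrices shows that $\operatorname{Sgn}(X_\phi)-\operatorname{Sgn}(X_\psi)=\operatorname{Sgn}(W)$.
2. An explicit homotopy of differential operators joins the signature operator of $W$ to an invertible one.

The first step is Bunke's proof [Bu] of the Gromov–Lawson relative index theorem [GL], and we give it in full. Its bordism analogue is in [LL, §1].

The new ingredient is Lemma 4, which is used in the second step. The involution that separates low from high degrees appears in [LP03, LP, Wa]. There it is used on the complement of a subspace built from the ranges of $d$ and $d^*$, so it is nonlocal and depends on the metric. Lemma 4 shows that no such splitting is needed: a small multiple of the degree involution on *all* forms already gives invertibility. This perturbation is a bundle map that commutes with every diffeomorphism. It therefore passes directly to the mapping torus, where the familiar device of slowing down the circle direction finishes the argument.

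We use no boundary value problems, cylindrical ends, spectral sections, spectral flow or algebraic surgery, and no result of [LP]. Part (a) needs only the basic properties of the index on closed foliated bundles. Part (b) follows from (a) by the standard description of the assembly map, as it does in [LP].

## 2. Preliminaries

Let $X$ be closed, with fibres of dimension $2m$. The signature operator is $D_X=d+d^*$. It is odd for the grading $\gamma=i^{p(p-1)+m}*$ on $p$-forms, because $\gamma d\gamma=-d^*$. The space $\Omega_c(X)$ of compactly supported smooth forms completes to a right Hilbert $A$-module $\mathcal E(X)$.

We use the following standard facts; see [CS], [Co, Chapters II–III] and [BP]. Let $P$ be an odd, formally self-adjoint, fibrewise elliptic differential operator of order one on $\Omega_c(X)$. Its closure on $\mathcal E(X)$ is regular and self-adjoint with $A$-compact resolvent, so it has an index in $K_0(A)$. This index:

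- is additive under disjoint unions;
- is unchanged by even unitary equivalences and by bounded odd self-adjoint perturbations;
- is constant along smooth paths of such operators and of metrics;
- vanishes if $P$ is invertible.

By definition, $\operatorname{Sgn}(X)=\operatorname{Ind}D_X$. The first lemma lets us do all estimates on the fibres.

**Lemma 1.** *Let $S,S'$ be operators on $\Omega_c(X)$ given by equivariant families $S_\theta,S'_\theta$. If $\|S_\theta v\|\le\|S'_\theta v\|$ for all $\theta$ and all $v\in\Omega_c(X_\theta)$, then $\langle Su,Su\rangle_A\le\langle S'u,S'u\rangle_A$ for all $u\in\Omega_c(X)$.*

*Proof.* The states $\omega_\theta(\sum_{h\in\Gamma} a_hh)=a_1(\theta)$ of $A$ satisfy $\omega_\theta(\langle u,u\rangle_A)=\|u|_{X_\theta}\|^2$. Their GNS representations are the regular representations on $\ell^2\Gamma$ that define the reduced norm. So a self-adjoint $a\in A$ is positive if $\omega_\theta(\xi^*a\xi)\ge0$ for all $\theta\in T$ and $\xi\in\mathbb C\Gamma$. For $a=\langle S'u,S'u\rangle_A-\langle Su,Su\rangle_A$, this is the hypothesis applied to $v=(u\xi)|_{X_\theta}$. ∎

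In particular, a uniformly bounded symmetric family defines a bounded self-adjoint operator on $\mathcal E(X)$. Also, if $P$ is as above and the $P_\theta$ are uniformly bounded below on compactly supported forms, then $P$ is bounded below. Being regular and self-adjoint, it is then invertible.

**Lemma 2.** (Gap) *implies* (CR). *If* (CR) *holds for one metric on $F$, then it holds with a single constant for any smooth path of metrics $g_t$, $0\le t\le1$.*

*Proof.* Let $u\in\operatorname{dom}b_\theta$ be orthogonal to $\ker b_\theta$. Since $d\Omega_c^{m-2}(F_\theta)\subset\ker b_\theta$, we have $d^*u=0$ as a distribution. Hence $(d+d^*)u=b_\theta u\in L^2$. By cocompactness $F_\theta$ is complete, so $d+d^*$ and $\Delta$ are essentially self-adjoint [Ch]. Therefore $u\in\operatorname{dom}\Delta^{1/2}$ and
$$\|b_\theta u\|=\|\Delta^{1/2}u\|\ge\sqrt\lambda\,\|u\|.$$
This gives (CR).

By cocompactness, the $L^2$ norms of the metrics $g_t$ are equivalent to those of the given metric, uniformly in $t$ and $\theta$. So $b_\theta$, its domain and its kernel do not change, and both sides of (CR) change by uniformly bounded factors. ∎

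## 3. The defect is the index of a mapping torus

Put $f=\psi^{-1}\phi:F\to F$ and
$$W=\bigl(F\times[0,1]\bigr)\big/\,(x,1)\sim(f(x),0).$$
This is a closed foliated bundle. (It is locally trivial over $T$ because, over a ball, the maps $f_\theta$ are smoothly isotopic to the one at the centre.)

Fix a metric $g$ on $F$. Choose a smooth path of metrics $g_t$ equal to $g$ near $t=0$ and to $f^*g$ near $t=1$. Give $W$ the metric $dt^2+g_t$ and the product orientation. Write $e=dt\wedge{}$, and let $\iota=e^*$ be contraction with $\partial/\partial t$.

**Proposition 3.** *Without any assumption on $F$,*
$$\operatorname{Sgn}(X_\phi)=\operatorname{Sgn}(X_\psi)+\operatorname{Sgn}(W).$$

*Proof.* Consider $M\sqcup(F\times[0,1])\sqcup N^-$. Choose disjoint equivariant collars over $T$ at its four ends, as follows.

- $O_1$ and $O_2$ are copies of $F\times(-\delta,0]$. The collar $O_1$ is at $\partial M$. The collar $O_2$ is at $F\times\{1\}$ and has coordinates $(f(x),t-1)$.
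- $I_1$ and $I_2$ are copies of $F\times[0,\delta)$. The collar $I_1$ is at $\partial N$, which we identify with $F$ by $\psi$. The collar $I_2$ is at $F\times\{0\}$.

All four collars have the product orientation. Take $\delta$ small, and choose the metrics on $M$ and $N$ so that all four have the metric $dt^2+g$.

Gluing $O_1$ to $I_1$ and $O_2$ to $I_2$ gives $Y=X_\psi\sqcup W$. Gluing $O_1$ to $I_2$ and $O_2$ to $I_1$ gives
$$Y'=M\cup(F\times[0,1])\cup_{\psi f}N^-\cong X_\phi .$$

Choose a smooth path $w:[0,\delta)\to U(2)$ equal to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ near $0$ and to the identity for $t\ge\delta/2$. Given $u\in\Omega_c(Y)$, define $Uu$ by multiplying the pair $(u|_{I_1},u|_{I_2})$ by $w(t)$ and leaving $u$ unchanged elsewhere.

Near $t=0$ the two components are exchanged, so $Uu$ is smooth on $Y'$. Thus $U:\Omega_c(Y)\to\Omega_c(Y')$ is a bijection. It commutes with $\Gamma$, with $C^\infty(T)$ and with the grading, and it preserves the $L^2$ inner product on each fibre. It therefore extends to an even unitary $\mathcal E(Y)\to\mathcal E(Y')$.

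The difference $U^{-1}D_{Y'}U-D_Y$ equals $w^{-1}\dot w\otimes(e-\iota)$ on $I_1\sqcup I_2$ and vanishes elsewhere. It is odd, and by Lemma 1 it is bounded and self-adjoint. Hence $\operatorname{Ind}D_{Y'}=\operatorname{Ind}D_Y$. ∎

## 4. The mapping torus has index zero

Define an involution $j$ of the forms on $F$. On $q$-forms it is
$$j=\begin{cases}(-1)^q,&q\le m-1,\\ -(-1)^q,&q\ge m.\end{cases}$$
Thus $j$ changes sign between any two consecutive degrees, except between $m-1$ and $m$.

**Lemma 4 (the mass term).** *If* (CR) *holds with $\kappa=2\varepsilon$, then for all $\theta\in T$ and $u\in\Omega_c(F_\theta)$,*
$$\|(d+d^*+\varepsilon j)u\|\ge\varepsilon\|u\|.$$

*Proof.* Write $d=d_0+d_1$, where $d_1$ is the component from degree $m-1$ to degree $m$. Put $R=d_0+d_0^*$ and $B=d_1+d_1^*$. The choice of signs gives $Rj=-jR$.

Also $RB=0$. Indeed, $d_0d_1$ and $d_0^*d_1^*$ vanish because $d^2=0$. The terms $d_0d_1^*$ and $d_0^*d_1$ vanish because $d_0$ is zero in degree $m-1$ and $d_0^*$ is zero in degree $m$. Taking adjoints gives $BR=0$. Hence
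$$\|(R+B+\varepsilon j)u\|^2=\|Ru\|^2+\|(B+\varepsilon j)u\|^2 .$$

In each degree other than $m-1$ and $m$, the operator $B+\varepsilon j$ is $\pm\varepsilon$. On the sum of these two degrees it is a restriction of the self-adjoint operator
$$\begin{pmatrix}0&b_\theta^*\\ b_\theta&0\end{pmatrix}+(-1)^{m-1}\varepsilon .$$
By (CR), the spectrum of $b_\theta^*b_\theta$ lies in $\{0\}\cup[4\varepsilon^2,\infty)$. The operator $b_\theta b_\theta^*$ has the same nonzero spectrum. So the matrix has spectrum in $\{0\}\cup\{|x|\ge2\varepsilon\}$. After the shift by $\pm\varepsilon$, the spectrum misses $(-\varepsilon,\varepsilon)$. Thus $\|(B+\varepsilon j)u\|\ge\varepsilon\|u\|$. ∎

**Proposition 5.** *If* (CR) *holds, then $\operatorname{Sgn}(W)=0$.*

*Proof.* By Lemma 2, we can choose $\varepsilon>0$ such that (CR) holds with $\kappa=2\varepsilon$ for every $g_t$.

*The homotopy.* Both $dt$ and $\partial/\partial t$ are globally defined on $W$. So every form is uniquely $u=u_0+dt\wedge u_1$ with $u_0,u_1$ forms along $F$. Forms thus have a total degree $p$ and an $F$-degree $q$, and this bigrading is orthogonal. We have
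$$d=d_F+e\partial,$$
where $\partial$ is the Lie derivative along $\partial/\partial t$ and $d_Fu=d_Fu_0-dt\wedge d_Fu_1$. Put
$$V=d_F+d_F^*,\qquad H=e\partial+(e\partial)^*,\qquad Ju=ju_0-dt\wedge ju_1 .$$
Then $D_W=V+H$. The self-adjoint involution $J$ equals $(-1)^p$ for $q\le m-1$ and $-(-1)^p$ for $q\ge m$.

The grading $\gamma$ sends $(p,q)$ to $(2m-p,\,2m-1-q)$. It preserves the parity of $p$ and exchanges the two ranges of $q$, so $J$ is odd. Separating $F$-degrees in $\gamma d\gamma=-d^*$ shows that $V$ and $H$ are each odd.

For $s>0$ the operator $V+sH$ is elliptic: the square of its symbol at $\xi+\eta\,dt$ is $|\xi|^2+s^2\eta^2$. So $D_W$ is homotopic to $V+sH$, and $\varepsilon J$ is a bounded odd self-adjoint perturbation. With $Q=V+\varepsilon J$, we get
$$\operatorname{Sgn}(W)=\operatorname{Ind}(Q+sH)\qquad\text{for every }s>0. \tag{1}$$

*The estimate.* Fix $\theta$ and $u\in\Omega_c(W_\theta)$. On the slice at time $t$, the operator $Q$ acts on $u_0$ as $d+d^*+\varepsilon j$ for the metric $g_t$, and on $u_1$ as its negative. Applying Lemma 4 and integrating over $t$ gives
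$$\varepsilon\|u\|\le\|Qu\|,\qquad\text{and hence}\qquad\|Vu\|\le2\|Qu\|. \tag{2}$$

It remains to bound the cross term between $Q$ and $H$. Since $H$ preserves $q$ and changes $p$ by one, $HJ=-JH$. So $J$ contributes nothing to that term.

Next, $\partial+\partial^*$ has order zero and $\partial$ commutes with $\iota$. Therefore
$$H=(e-\iota)\partial+k,\qquad k=(\partial+\partial^*)\iota .$$
Here $k$ is an invariant bundle map, so its supremum norm $\|k\|$ over $W$ is finite. The operator $d_F$ commutes with $\partial$ and anticommutes with $e$ and $\iota$. Hence $d_FH+Hd_F=d_Fk+kd_F$, and
$$\begin{aligned}
\operatorname{Re}\langle Qu,Hu\rangle=\operatorname{Re}\langle Vu,Hu\rangle
&=\operatorname{Re}\langle(d_FH+Hd_F)u,u\rangle\\
&=\operatorname{Re}\bigl(\langle ku,d_F^*u\rangle+\langle kd_Fu,u\rangle\bigr).
\end{aligned}$$
Since $\|Vu\|^2=\|d_Fu\|^2+\|d_F^*u\|^2$, the inequalities (2) give
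$$|\operatorname{Re}\langle Qu,Hu\rangle|\le2\|k\|\,\|u\|\,\|Vu\|\le\frac{4\|k\|}{\varepsilon}\,\|Qu\|^2 .$$

Choose $s>0$ with $16s\|k\|\le\varepsilon$. Then
$$\|(Q+sH)u\|^2\ge\|Qu\|^2+2s\operatorname{Re}\langle Qu,Hu\rangle\ge\tfrac12\|Qu\|^2\ge\tfrac12\varepsilon^2\|u\|^2 .$$
The constants do not depend on $\theta$. By Lemma 1, $Q+sH$ is invertible on $\mathcal E(W)$, and (1) gives $\operatorname{Sgn}(W)=0$. ∎

Propositions 3 and 5 prove part (a) of the Theorem.

## 5. The higher signatures

The group $K_{0,\tau}(T_\Gamma)$ is generated by cycles $(Z,y,\rho)$. Here $Z$ is a manifold, $y\in K^0(Z)$ has compact support, and $\rho:Z\to T_\Gamma$ is a map together with a spin$^c$ structure on $TZ\oplus\rho^*\tau$.

For a closed foliated bundle $X$, let $\pi:\mathcal F\to\bar X$ be the quotient of the vertical tangent bundle, identified with its dual by the metric. Then $T\bar X\cong\mathcal F\oplus r^*\tau$. We use two standard facts from the construction of the assembly map; see [BC], [CS] and [Co, Chapter II, §§8–10].

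**(A1)** If $P$ is fibrewise elliptic with symbol class $\sigma(P)\in K_c^0(\mathcal F)$, then $\operatorname{Ind}P=\mu[P]$, where $[P]$ is the class of the cycle $(\mathcal F,\sigma(P),r\pi)$. Its spin$^c$ structure comes from
$$T\mathcal F\oplus\pi^*r^*\tau\cong\pi^*(\mathcal F\oplus r^*\tau)\otimes\mathbb C,$$
where $T\mathcal F$ is the tangent bundle of the total space of $\mathcal F$.

**(A2)** The Chern character followed by the Thom isomorphism is a homomorphism $\operatorname{ch}_\tau:K_{0,\tau}(T_\Gamma)\to H_*(T_\Gamma;\mathbb Q)$, given by [Co, p. 116, Proposition 7]
$$\operatorname{ch}_\tau(Z,y,\rho)=\rho_*\bigl((\operatorname{ch}(y)\cup\operatorname{Td}(TZ\oplus\rho^*\tau))\cap[Z]\bigr).$$

If $\mathcal F$ is spin with spinor bundle $S$, the Thom isomorphism identifies $[D_X]$ with the cycle $(\bar X,S^*,r)$ used in [LP]. Working with the symbol makes the spin structure unnecessary.

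*Proof of* (b). Put $n=2m+\dim T$ and
$$\ell_\nu(X)=r_*\bigl(L_\nu(\mathcal F)\cap[\bar X]\bigr)\in H_{n-4\nu}(T_\Gamma;\mathbb Q).$$
Let $x_1,\dots,x_m$ be the formal roots of $\mathcal F$. The usual computation of the signature integrand [AS, §6] says that the fibre integral of $\operatorname{ch}\sigma(D_X)\cup\pi^*\operatorname{Td}(\mathcal F\otimes\mathbb C)$ is, up to an orientation sign,
$$\prod_{a=1}^m\frac{x_a}{\tanh(x_a/2)}=\sum_\nu2^{m-2\nu}L_\nu(\mathcal F).$$
So (A2) gives
$$\operatorname{ch}_\tau[D_X]=\pm\operatorname{Td}(\tau\otimes\mathbb C)\cap\sum_\nu2^{m-2\nu}\ell_\nu(X), \tag{3}$$
with a sign that depends only on $m$ and $\dim T$.

By part (a), (A1) and the injectivity of $\mu\otimes\mathbb Q$, the classes $[D_{X_\phi}]$ and $[D_{X_\psi}]$ agree rationally. In (3), the Todd class is invertible and the $\ell_\nu$ lie in distinct degrees. Hence $\ell_\nu(X_\phi)=\ell_\nu(X_\psi)$ for every $\nu$. Finally, $L(T\bar X)=L(\mathcal F)\cup r^*L(\tau)$, so
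$$\int_{\bar X}L(T\bar X)\cup r^*c=\Bigl\langle L(\tau)\cup c,\ \sum_\nu\ell_\nu(X)\Bigr\rangle .$$
The right side is the same for $X_\phi$ and $X_\psi$. ∎

**Remark.** By part (a), any number obtained by applying a fixed homomorphism $K_0(A)\to\mathbb C$ to $\operatorname{Sgn}(X)$ is cut-and-paste invariant under (CR), with no hypothesis on $\mu$. Connes' index theorem puts the Godbillon–Vey signature and the higher signatures of holomorphically extendable cyclic cocycles in this form, as recalled in [LP, §7]. So the other two invariance theorems of that paper, [LP, Theorems 7.2 and 7.3], also hold under (CR).
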